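\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\z{\mathbf{z}}
\newcommand\y{\mathbf{y}}
\newcommand\w{\mathbf{w}}
\newcommand\A{\mathcal{A}}
\newcommand\CC{\mathcal{C}}
\newcommand\K{\mathcal{K}}
\newcommand\V{\mathcal{V}}
\newcommand\Z{\mathcal{Z}}
\newcommand\HH{\mathcal{H}^{d-1}}
\newcommand\Ob{\overline{\Omega}}
\newcommand\dO{{\partial\Omega}}
\newcommand\Db{\overline{D}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\capa}{cap}

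\title[The limit of the DtN operator as $p\to1$]{The limit as $p\to1$ of the\\ Dirichlet-to-Neumann operator\\ and uniqueness of tight vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the flux $|\nabla u_p|^{p-2}\nabla u_p$ of the $p$-harmonic functions with fixed Dirichlet data converges strongly as $p\to1$, without passing to subsequences, on every bounded Lipschitz domain in every dimension. Hence the Dirichlet-to-Neumann operators of the $p$-Laplacian converge to a canonical single-valued selection of the multi-valued Dirichlet-to-Neumann operator of the $1$-Laplacian. We also show that the functions $u_p$ themselves need not converge. The limit flux is the unique calibration that is tight in the sense of Sheffield and Smart. The corresponding results hold for the Neumann and Poisson problems. In particular, every bounded normal flux of mean zero has exactly one tight divergence-free extension. This is an analogue of Jensen's uniqueness theorem for a vectorial variational problem in $L^\infty$.
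\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

In this paper we determine the limit as $p\to1$ of the \emph{Dirichlet-to-Neumann operator}
\[
\Lambda_p:h\mapsto \z_p\cdot\nu,\qquad \z_p:=|\nabla u_p|^{p-2}\nabla u_p,
\]
of the $p$-Laplacian (see \cite{Ha}). Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected Lipschitz domain with outer unit normal $\nu$. The function $u_p$ solves
\begin{equation}\label{eq:D}
\Delta_pu_p=0\quad\text{in }\Omega,\qquad u_p=h\quad\text{on }\dO,
\end{equation}
and we call $\z_p$ its \emph{flux}. For $p=1$, the operator was constructed by Hauer and Maz\'on \cite{HM} from the notion of solution introduced in \cite{MRS}. The pairing $(\z,Du)$ and the normal trace $[\z,\nu]$ used below are recalled in Section~\ref{sec:prelim}.

\begin{definition}\label{def:weak}
Let $h\in L^1(\dO)$. A function $u\in BV(\Omega)$ is a \emph{weak solution} of \eqref{eq:D} for $p=1$, and $\z\in L^\infty(\Omega;\R^d)$ is a \emph{calibration} for $h$, if
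\[
\|\z\|_\infty\le1,\qquad \divi\z=0,\qquad (\z,Du)=|Du|,\qquad [\z,\nu]\in\sign(h-\Tr u).
\]
We write $\Z_h$ for the set of calibrations and put $\Lambda h:=\{[\z,\nu]:\z\in\Z_h\}$.
\end{definition}

The set $\Z_h$ is non-empty and convex, and it is often very large. In a region where $u$ is constant, the definition only asks that $|\z|\le1$ and $\divi\z=0$. For this reason $\Lambda$ is multi-valued. Weak compactness gives subsequences of $(\z_p)$ converging to elements of $\Z_h$, but the limit equation does not say which elements occur. We show that there is only one, and that it is singled out by the following property.

\begin{definition}\label{def:tight}
Let $\K\subset L^\infty(\Omega;\R^d)$ be convex. A field $\z\in\K$ is \emph{tight in $\K$} if, for all $\y\in\K$ and $\lambda>0$,
\[
|\y|\le\max\{|\z|,\lambda\}\ \text{ a.e. in }\Omega
\quad\Longrightarrow\quad \y=\z\ \text{ a.e. on }\{|\z|>\lambda\}.
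\]
\end{definition}

Thus large values of $|\z|$ cannot be lowered at the expense of smaller ones. In particular, a tight field minimizes the $L^\infty$-norm in $\K$. This is the notion of Sheffield and Smart \cite{SS}, with $|\z|$ in place of the local Lipschitz constant of a map. Our main result is the following.

\begin{theorem}\label{thm:main1}
Let $h\in L^1(\dO)$.
\begin{enumerate}[(1.)]
\item The set $\Z_h$ contains exactly one tight field $\z_h^*$.
\item If $h\in W^{1-1/r,r}(\dO)$ for some $r>1$, then the fluxes of the solutions of \eqref{eq:D} satisfy
\[
\lim_{p\to1}\z_p=\z_h^*\qquad\text{in $L^s(\Omega;\R^d)$ for every $1\le s<\infty$.}
\]
\end{enumerate}
\end{theorem}

The hypothesis in (2.) says exactly that \eqref{eq:D} has a solution in $W^{1,p}(\Omega)$ for $p$ close to $1$. Since $\langle\Lambda_ph,\Tr v\rangle=\int_\Omega\z_p\cdot\nabla v$, the theorem and Proposition~\ref{prop:layers} below give the limit of the operators.

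\begin{corollary}\label{cor:DtN}
The map $\Lambda^*h:=[\z_h^*,\nu]$ is a selection of $\Lambda$ on $L^1(\dO)$. It satisfies $\Lambda^*(T\circ h)=\Lambda^*h$ whenever $T$ is strictly increasing and $T\circ h\in L^1(\dO)$. For every $r>1$ and $h\in W^{1-1/r,r}(\dO)$,
\[
\lim_{p\to1}\Lambda_ph=\Lambda^*h\qquad\text{in the norm of }W^{1-1/r,r}(\dO)'.
\]
\end{corollary}

These statements cannot be deduced from convergence of the solutions, because that convergence may fail.

\begin{theorem}\label{thm:osc}
There are a planar domain $\Omega$, which is a disc with two convex holes, and a function $h:\dO\to\{0,1\}$ with four jumps, such that the solutions $u_p$ of \eqref{eq:D} have no limit in $L^1(\Omega)$ as $p\to1$.
\end{theorem}

Our method also applies to the Neumann and Poisson problems
\begin{align}
-\Delta_pu_p&=f\quad\text{in }\Omega,& \z_p\cdot\nu&=g\quad\text{on }\dO,\label{eq:N}\\
-\Delta_pu_p&=f\quad\text{in }\Omega,& u_p&=0\quad\text{on }\dO.\label{eq:P}
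\end{align}
Here $f\in L^d(\Omega)$, and in \eqref{eq:N} we always assume that $g\in L^\infty(\dO)$ and $\int_\Omega f+\int_\dO g=0$. No smallness is required, so $u_p$ may tend to zero or blow up. Set
\[
\mathcal P_f:=\{\z\in L^\infty(\Omega;\R^d):-\divi\z=f\},\qquad
\mathcal N_{f,g}:=\{\z\in\mathcal P_f:[\z,\nu]=g\}.
\]

\begin{theorem}\label{thm:main2}
Each of the sets $\mathcal N_{f,g}$ and $\mathcal P_f$ contains exactly one tight field. As $p\to1$, the fluxes of \eqref{eq:N} and \eqref{eq:P} converge to the respective tight field in $L^s(\Omega;\R^d)$ for every $1\le s<\infty$.
\end{theorem}

\begin{corollary}[Stability and compactness]\label{cor:stab}
Fix $f\in L^d(\Omega)$ and $1\le s<\infty$, and let $\z^*_{f,g}$ be the tight field in $\mathcal N_{f,g}$.
\begin{enumerate}[(1.)]
\item If $g_n\to g$ weakly$^*$ in $L^\infty(\dO)$, then $\z^*_{f,g_n}\to\z^*_{f,g}$ in $L^s$.
\item For \eqref{eq:N}, the convergence in Theorem~\ref{thm:main2} is uniform for $g$ in bounded subsets of $L^\infty(\dO)$.
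\item One has $\z_h^*=\z^*_{0,\Lambda^*h}$, and $\{\z_h^*:h\in L^1(\dO)\}$ is relatively compact in $L^s$.
\end{enumerate}
\end{corollary}

The proofs rest on a geometric description of tightness. Roughly, a \emph{$\lambda$-cut} of $\z$ is a set into which $\z$ flows with normal component at least $\lambda$ along its whole interface. We call $\z$ \emph{saturated} if, for every $\lambda>0$, each ball in which $|\z|$ exceeds $\lambda$ is divided by a $\lambda$-cut. Definitions~\ref{def:cut} and~\ref{def:sat} and the beginning of Section~\ref{sec:DP} make this precise.

\begin{theorem}\label{thm:char}
Let $\K$ be one of the sets $\Z_h$, $\mathcal N_{f,g}$, $\mathcal P_f$. A field $\z\in\K$ is tight in $\K$ if and only if it is saturated, and $\K$ contains at most one such field.
\end{theorem}

The central step is the uniqueness statement, proved in Section~\ref{sec:comp}. To motivate it, choose constants $c_p$ and consider a limit $U$ of $\sign(u_p-c_p)|u_p-c_p|^{p-1}$. One expects that $|\z|\le|U|$ and that $\{U>t\}$ is a $|t|$-cut. A single function $U$ does not determine $\z$, because it has plateaus. We therefore construct, from the cuts of $\z$ alone, a discrete version of $U$ adapted to any given ball. For two saturated fields, with such functions $U$ and $V$, we then estimate the flux of their difference through the level sets of $U-V$. No regularity theory for the $p$-Laplacian or for minimal surfaces enters this argument.

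We close the introduction with a discussion of earlier work.

\begin{remark}
\begin{enumerate}[(a)]
\item The limit $p\to1$ is a standard way to construct solutions of equations involving the $1$-Laplacian. See \cite{Ju,MRS} for \eqref{eq:D}, \cite{MRST} for \eqref{eq:N}, and \cite{Ka,MST} for \eqref{eq:P}. Daskalopoulos and Uhlenbeck \cite{DU} studied the limit of the conjugate fields on surfaces. Closest to our setting, Backus \cite{Ba} studied weak subsequential limits of the fluxes in all dimensions, viewed as closed $(d-1)$-forms, and called them tight forms. To our knowledge, no general result on the uniqueness of these limits was available, apart from the planar case in (b).

\item The flux of \eqref{eq:N} minimizes the $L^{p'}$-norm, $p'=p/(p-1)$, among fields with the given divergence and normal trace. Let $d=2$, $f=0$, and let $\Omega$ be simply connected. Then $\z_p$ is the rotated gradient of a $p'$-harmonic function with fixed boundary values, and its weak convergence follows from \cite{BDM} and Jensen's uniqueness theorem \cite{Je}. For $d\ge3$ there is no scalar stream function; in $\R^3$ the limit problem is to minimize $\|\operatorname{curl}A\|_\infty$. Theorem~\ref{thm:main1} seems to be new even for $d=2$, where the conjugate function solves a Neumann problem of the kind studied in \cite{GMPR}. Our uniqueness results concern tight fields; we make no claim about the larger class of absolute minimizers.

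\item In finite dimensions, the $\ell^q$-minimizers on an affine subspace converge as $q\to\infty$ \cite{De}, and tight extensions on finite graphs are unique \cite{SS}. In these settings one can argue by descending induction over finitely many levels. In the continuum, the max-flow min-cut theorem \cite{St} describes the top level only.

\item The power $u_p^{p-1}$ of a positive $p$-harmonic function corresponds to Moser's approximation of the inverse mean curvature flow \cite{Mo}. Xu \cite{Xu} relates planar $\infty$-harmonic functions to clusters of such flows. Formally, $U$ solves $\divi(|U|\,DU/|DU|)=0$ when $f=0$, a sign-changing stationary form of the equation in \cite{ACMM}. Our summation over level sets with harmonic weights adapts a classical device from uniqueness proofs for equations whose coefficients depend on the solution; see \cite{CC}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

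A \emph{ball} always means an open ball with closure in $\Omega$. We write $|E|$ for Lebesgue measure and $\chi_E$ for the characteristic function of $E$. Integrals over $\dO$ are taken with respect to $\HH$. For standard facts on $BV$ we refer to \cite{AFP}.

\subsection{Functions of bounded variation and pairings}

Let $X$ be the space of all $\z\in L^\infty(\Omega;\R^d)$ with $\divi\z\in L^d(\Omega)$. We use the following results of Anzellotti \cite{An}. For $\z\in X$ and $u\in BV(\Omega)$, the distribution $(\z,Du):=\divi(u\z)-u\divi\z$ is a measure, and
\[
|(\z,Du)|\le\|\z\|_{L^\infty(O)}|Du|\qquad\text{on every open set }O\subset\Omega.
\]
There is a normal trace $[\z,\nu]\in L^\infty(\dO)$, linear in $\z$, with $\|[\z,\nu]\|_\infty\le\|\z\|_\infty$ and
\[
\int_\Omega(\z,Du)+\int_\Omega u\divi\z=\int_\dO[\z,\nu]\Tr u .
\]

To treat all boundary conditions at once, we fix a $\sigma$-algebra $\A$ of $\HH$-measurable subsets of $\dO$ containing the null sets. Functions on $\Ob$, and subsets of $\Ob$, are identified if they agree a.e.\ in $\Omega$ and $\HH$-a.e.\ on $\dO$. Let $\V$ be the space of bounded functions $\phi:\Ob\to\R$ that are of bounded variation in $\Omega$ and $\A$-measurable on $\dO$. The boundary values of $\phi$ need not agree with its trace from inside. We define measures on $\Ob$ by
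\begin{align*}
\Db\phi&:=D\phi+(\phi-\Tr\phi)\,\nu\,\HH\llcorner\dO,\\
(\z,\Db\phi)&:=(\z,D\phi)+(\phi-\Tr\phi)\,[\z,\nu]\,\HH\llcorner\dO .
\end{align*}
Then $|(\z,\Db\phi)|\le\|\z\|_\infty|\Db\phi|$, and for $\psi\in C^1(\R^d)$,
\begin{equation}\label{eq:green}
\int_{\Ob}\psi\,d(\z,\Db\phi)=\int_\dO[\z,\nu]\,\psi\phi-\int_\Omega\phi\divi(\psi\z).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $\phi_n\in\V$ be uniformly bounded, with $\sup_n|\Db\phi_n|(\Ob)<\infty$. Then a subsequence converges in $L^1(\Omega)$ and weakly$^*$ in $L^\infty(\dO)$ to some $\phi\in\V$. Along this subsequence, for $\z\in X$ and $0\le\psi\in C(\Ob)$,
\[
\int\psi\,d(\z,\Db\phi_n)\to\int\psi\,d(\z,\Db\phi),\qquad
\int\psi\,d|\Db\phi|\le\liminf\int\psi\,d|\Db\phi_n| .
\]
\end{lemma}

\begin{proof}
The first claim follows from compactness in $BV$, since the $\A$-measurable functions form a weakly$^*$ closed subspace. The pairings converge by \eqref{eq:green}. Taking $\z$ constant shows that $\Db\phi_n\to\Db\phi$ weakly$^*$, which gives the last inequality.
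\end{proof}

The next two facts are known (cf.\ \cite{An,CP}). We include proofs in the form needed here.

\begin{lemma}\label{lem:loc}
Let $\z\in X$.
\begin{enumerate}[(1.)]
\item If $\phi_1,\phi_2\in\V$ and $\Db\phi_1=\theta\,\Db\phi_2$ on a Borel set $S$, with $\theta$ a bounded Borel function, then $(\z,\Db\phi_1)=\theta\,(\z,\Db\phi_2)$ on $S$.
\item If $F\subset\Omega$ has finite perimeter and $|\z|\le s$ a.e.\ on $F$, then $|(\z,\Db\chi_F)|\le s\,|\Db\chi_F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1.) Let $\zeta_i$ be the density of $(\z,\Db\phi_i)$ with respect to $|\Db\phi_2|$ on $S$. The bound for the pairing with $\phi_1-c\phi_2$ gives $|\zeta_1-c\zeta_2|\le\|\z\|_\infty|\theta-c|$ almost everywhere, for all rational $c$. Hence $\zeta_1=\theta\zeta_2$.

(2.) Since $\chi_F=0$ on $\dO$, the measure $\Db\chi_F$ is the gradient of $\chi_F$ in $\R^d$. Let $\varrho_\eps$ be radial mollifiers. Then $\varrho_\eps*\chi_F$ tends to $1$ a.e.\ on $F$ and to $1/2$ at $|\Db\chi_F|$-a.e.\ point. Testing \eqref{eq:green} with $\psi(1-\varrho_\eps*\chi_F)$, we obtain
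\[
\tfrac12\int\psi\,d(\z,\Db\chi_F)=\lim_{\eps\to0}\int_F\psi\,\z\cdot\nabla(\varrho_\eps*\chi_F).
\]
The last integral is bounded in modulus by $s\int\varrho_\eps*(|\psi|\chi_F)\,d|\Db\chi_F|$, which tends to $\frac s2\int|\psi|\,d|\Db\chi_F|$.
\end{proof}

\subsection{Cuts}

\begin{definition}\label{def:cut}
For $\z\in X$ and $\lambda>0$, let
\[
\CC_\lambda(\z):=\{\phi\in\V:(\z,\Db\phi)\ge\lambda|\Db\phi|\text{ as measures on }\Ob\}.
\]
A set $E\subset\Ob$ is a \emph{$\lambda$-cut} of $\z$ if $\chi_E\in\CC_\lambda(\z)$.
\end{definition}

The set $\CC_\lambda(\z)$ is a convex cone containing the constants, and it decreases as $\lambda$ increases. If $B$ is a ball and $\|\z\|_{L^\infty(B)}<\lambda$, then every $\phi\in\CC_\lambda(\z)$ is constant on $B$. Put $K_\z:=\|\z\|_\infty\HH(\dO)+\|\divi\z\|_1$. By \eqref{eq:green},
\begin{equation}\label{eq:mass}
|(\z,\Db\phi)(\Ob)|\le K_\z\|\phi\|_\infty\qquad\text{for all }\phi\in\V.
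\end{equation}
Hence $\lambda|\Db\phi|(\Ob)\le K_\z\|\phi\|_\infty$ on $\CC_\lambda(\z)$. By Lemma~\ref{lem:comp}, this cone is closed under bounded pointwise limits.

\begin{lemma}\label{lem:lattice}
If $\phi\in\CC_\lambda(\z)$, then $\{\phi>t\}$ is a $\lambda$-cut for every $t$. Countable unions and intersections of $\lambda$-cuts are $\lambda$-cuts.
\end{lemma}

\begin{proof}
Let $T\in C^1(\R)$ be non-decreasing. The chain rule in $BV$ gives $\Db T(\phi)=\theta\,\Db\phi$ with a bounded $\theta\ge0$; on the jump set and on $\dO$, $\theta$ is a difference quotient of $T$. By Lemma~\ref{lem:loc}, $T(\phi)\in\CC_\lambda(\z)$. Letting $T$ tend to $\chi_{(t,\infty)}$ proves the first claim. The sets $E\cup F$ and $E\cap F$ are superlevel sets of $\chi_E+\chi_F$, and the countable case follows by taking limits.
\end{proof}

\begin{lemma}[Density estimate]\label{lem:dens}
Let $\z\in X$ and $\lambda>0$. There are $c,\rho_0>0$ with the following property. Let $B_{2\rho}=B_{2\rho}(x)$ be a ball with $\rho\le\rho_0$. Let $E$ have finite perimeter, with $|D\chi_E|(B_\rho)>0$ and
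\[
\lambda|D\chi_E|(B_r)\le(\z,D\chi_E)(B_r)\qquad\text{for }\rho<r<2\rho .
\]
Then $|B_{2\rho}\cap E|\ge c\rho^d$, $|B_{2\rho}\setminus E|\ge c\rho^d$ and $|D\chi_E|(B_{2\rho})\ge c\rho^{d-1}$. The constant $c$ depends only on $d$ and $\|\z\|_\infty/\lambda$, and no bound on $\rho$ is needed if $\divi\z=0$.
\end{lemma}

\begin{proof}
The function $m(r):=|E\cap B_r|$ is positive for $r\ge\rho$. Radial test functions in \eqref{eq:green} give, for a.e.\ $r$,
\[
(\z,D\chi_E)(B_r)\le\|\z\|_\infty m'(r)+\|\divi\z\|_{L^d(B_{2\rho})}m(r)^{1-1/d}.
\]
The isoperimetric inequality reads $\gamma_d\,m^{1-1/d}\le|D\chi_E|(B_r)+m'$. Choose $\rho_0$ so that $\|\divi\z\|_{L^d(B_{2\rho})}\le\lambda\gamma_d/2$ for all balls in question. Then $(m^{1/d})'$ has a positive lower bound on $(\rho,2\rho)$, which proves the first estimate. The second follows on replacing $E$ and $\z$ by $\Omega\setminus E$ and $-\z$. The third follows from the relative isoperimetric inequality.
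\end{proof}

\begin{definition}\label{def:sat}
A field $\z\in X$ is \emph{saturated} (relative to $\A$) if, for every ball $B$ and every $0<\lambda<\|\z\|_{L^\infty(B)}$, there is a $\lambda$-cut $E$ of $\z$ with $0<|E\cap B|<|B|$.
\end{definition}

By Lemma~\ref{lem:lattice}, it suffices to find a function in $\CC_\lambda(\z)$ that is not constant on $B$. Finally, for $\z,\y\in X$ we write $\z\sim\y$ if
\[
\divi(\z-\y)=0\qquad\text{and}\qquad\int_A[\z-\y,\nu]=0\quad\text{for all }A\in\A .
\]
In this case \eqref{eq:green} gives
\begin{equation}\label{eq:zero}
(\z-\y,\Db\phi)(\Ob)=0\qquad\text{for every }\phi\in\V .
\end{equation}

\section{The Dirichlet problem for the $1$-Laplace operator}\label{sec:DP}

Each class $\K$ in Theorem~\ref{thm:char} comes with its own $\sigma$-algebra, understood modulo null sets:
\begin{itemize}
\item for $\K=\mathcal N_{f,g}$, $\A$ consists of all measurable subsets of $\dO$;
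\item for $\K=\mathcal P_f$, $\A=\{\emptyset,\dO\}$;
\item for $\K=\Z_h$, $\A=\sigma(h)$ is generated by the sets $\{h>t\}$.
\end{itemize}
In the first two cases, $\K$ is an equivalence class of $\sim$. We now prove the corresponding statement for $\Z_h$.

Let $X_1$ be the set of divergence-free fields with $\|\z\|_\infty\le1$. For $\z\in X_1$ and $v\in BV(\Omega)$, Green's formula yields
\[
\int_\dO[\z,\nu]h\le\Phi_h(v):=\int_\Omega|Dv|+\int_\dO|h-\Tr v| .
\]
Equality holds exactly when the pair $(v,\z)$ satisfies Definition~\ref{def:weak}. Such a pair exists for every $h\in L^1(\dO)$ by \cite{MRS}. Consequently, as in \cite{HM}, $\Z_h$ is the set of maximizers in
\begin{equation}\label{eq:phi}
\varphi(h):=\max_{\z\in X_1}\int_\dO[\z,\nu]h=\min_{v\in BV(\Omega)}\Phi_h(v).
\end{equation}
The functional $\varphi$ is positively homogeneous and $1$-Lipschitz on $L^1(\dO)$. Recall that $\Tr:W^{1,1}(\Omega)\to L^1(\dO)$ is onto, by Gagliardo's theorem. The Hahn--Banach theorem therefore shows that $\varphi(h)$ is also the infimum of $\int_\Omega|\nabla v|$ over all $v\in W^{1,1}(\Omega)$ with trace $h$.

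\begin{proposition}\label{prop:layers}
Let $\A=\sigma(h)$ and $\z\in\Z_h$. Then $\Z_h=\{\y\in X_1:\y\sim\z\}$. Moreover, $\Z_{T\circ h}=\Z_h$ if $T$ is strictly increasing and $T\circ h\in L^1(\dO)$.
\end{proposition}

\begin{proof}
Fix $t\in\R$ and $\delta>0$, and let $S(a):=\min\{(a-t)^+,\delta\}$. Since $|\nabla v|=|\nabla S(v)|+|\nabla(v-S(v))|$, we have $\varphi(S(h))+\varphi(h-S(h))\le\varphi(h)$. By \eqref{eq:phi}, every $\y\in\Z_h$ must then satisfy $\int_\dO[\y,\nu]S(h)=\varphi(S(h))$. Dividing by $\delta$ and letting $\delta\to0$, we find
\begin{equation}\label{eq:layer}
\int_{\{h>t\}}[\y,\nu]=\varphi(\chi_{\{h>t\}})\qquad\text{for all }t\in\R .
\end{equation}
Hence $\y\sim\z$. Conversely, $\y\sim\z$ implies $\int_\dO[\z-\y,\nu]h=0$. This proves the first claim.

The functions $h$ and $T\circ h$ generate the same $\sigma$-algebra, and $\{h>t\}=\{T\circ h>T(t)\}$. So \eqref{eq:layer} also holds for $\y\in\Z_{T\circ h}$, and the second claim follows from the first.
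\end{proof}

\section{A comparison principle for saturated fields}\label{sec:comp}

In this section $\A$ is arbitrary.

\subsection{Staircases}

Fix a saturated field $\z$ and a ball $B$. We call a pair of sets $A\subset C$ \emph{balanced} if $|A\cap B|\le\frac12|B|\le|C\cap B|$.

\begin{lemma}\label{lem:gap}
Let $A'\subset C'$ be a balanced pair of $s$-cuts. Then there is a balanced pair of $s$-cuts $A\subset C$ with $A'\subset A$ and $C\subset C'$, such that $|\z|\le s$ a.e.\ on $C\setminus A$.
\end{lemma}

\begin{proof}
Start from $(A^0,C^0)=(A',C')$. Choose balanced pairs of $s$-cuts with $A^i\subset A^{i+1}\subset C^{i+1}\subset C^i$, so that $|C^{i+1}\setminus A^{i+1}|$ is within $2^{-i}$ of its infimum over all such choices. By Lemma~\ref{lem:lattice}, $A:=\bigcup A^i$ and $C:=\bigcap C^i$ form a balanced pair of $s$-cuts. No balanced pair of $s$-cuts between them has a difference of smaller volume.

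It follows that no $s$-cut $G$ divides $C\setminus A$ into two parts of positive volume. Indeed, $G':=A\cup(G\cap C)$ is an $s$-cut, and one of the pairs $(A,G')$, $(G',C)$ is balanced.

Suppose that $(C\setminus A)\cap\{|\z|>s\}$ has a point of density $x\in\Omega$. For each small $\rho$, there is an $s$-cut $G$ dividing $B_\rho(x)$. By Lemma~\ref{lem:dens}, both $G$ and its complement have volume at least $c\rho^d$ in $B_{2\rho}(x)$. But $C\setminus A$ fills this ball up to a set of volume $o(\rho^d)$. So $G$ divides $C\setminus A$ when $\rho$ is small, a contradiction.
\end{proof}

\begin{proposition}\label{prop:stair}
Let $\z$ be saturated and let $B$ be a ball. Let $\lambda=m\eta$, where $\eta>0$ and $m\ge1$ is an integer. Then there is $U\in\V$, taking finitely many values in $\eta\mathbb Z$, with the following properties.
\begin{enumerate}[(i)]
\item $|U|\ge\lambda$ on $\Ob$, and $|\z|\le|U|+\eta$ a.e.\ in $\Omega$.
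\item If $t\in\eta\mathbb Z$ and $t\ge\lambda$, then $\{U\ge t\}$ and $\{U>-t\}$ are $t$-cuts of $\z$.
\item $|\Db U|(\Ob)\le K_\z(1+\|\z\|_\infty/\lambda)$.
\item Both $B\cap\{U>0\}$ and $B\cap\{U<0\}$ have volume at least $\frac12|B\cap\{|\z|>\lambda\}|$.
\item If $\|\z\|_{L^\infty(B)}\le\lambda$, then $|U|=\lambda$ a.e.\ in $B$.
\end{enumerate}
\end{proposition}

We call such a function a \emph{staircase} for $(\z,B,\lambda,\eta)$.

\begin{proof}
Let $N\ge m$ be the least integer with $N\eta\ge\|\z\|_\infty$. Set $A_{N+1}=\emptyset$ and $C_{N+1}=\Ob$. Applying Lemma~\ref{lem:gap} with $s=k\eta$ for $k=N,\dots,m$, we obtain
\[
A_{N+1}\subset A_N\subset\dots\subset A_m\subset C_m\subset\dots\subset C_N\subset C_{N+1}.
\]
For $m\le k\le N+1$, the sets $A_k\subset C_k$ form a balanced pair of $k\eta$-cuts, and $|\z|\le k\eta$ a.e.\ on $C_k\setminus A_k$.

The set $B\cap\{|\z|>\lambda\}$ is covered by $B\cap A_m$ and $B\setminus C_m$. Let $E=A_m$ if the first of these has the larger volume, and $E=C_m$ otherwise. Since the pair is balanced, both $B\cap E$ and $B\setminus E$ have volume at least $\frac12|B\cap\{|\z|>\lambda\}|$. Now replace both $A_m$ and $C_m$ by $E$, and define
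\[
U:=k\eta\ \text{ on }A_k\setminus A_{k+1},\qquad U:=-k\eta\ \text{ on }C_{k+1}\setminus C_k,\qquad m\le k\le N .
\]
These sets partition $\Ob$, and those with index $k$ lie in $C_{k+1}\setminus A_{k+1}$. This gives (i), (ii) and (iv). Moreover,
\[
U=2\lambda\chi_E+\eta\sum_{k=m+1}^N(\chi_{A_k}+\chi_{C_k})-N\eta\in\CC_\lambda(\z)
\]
and $|U|\le\|\z\|_\infty+\lambda$, so (iii) follows from \eqref{eq:mass}.

Under the hypothesis of (v), $\chi_{A_k}$ and $\chi_{C_k}$ are constant on $B$ for $k>m$. Since the pair is balanced, the constants are $0$ and $1$, respectively. Hence $|U|=\lambda$ in $B$.
\end{proof}

Let $G\subset\Ob$ with $\chi_G\in\V$. Then $|\Db\chi_G|=\HH\llcorner\Sigma_G$. The \emph{interface} $\Sigma_G$ consists of the reduced boundary of $G$ in $\Omega$ and of the points of $\dO$ where $\chi_G\ne\Tr\chi_G$. For $\y\in X$, let $\zeta_\y$ be the density of $(\y,\Db\chi_G)$ with respect to $|\Db\chi_G|$.

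A staircase $U$ has, at almost every point of $\Sigma_G$, a one-sided value $U^+$ on the side of $G$ and a one-sided value $U^-$ on the opposite side. Both are values taken by $U$; see \cite[Theorems 3.77 and 4.17]{AFP}. At points of $\dO$, they are the trace and the boundary value of $U$, in the appropriate order. Put $\widehat U:=\max\{|U^+|,|U^-|\}$.

\begin{lemma}\label{lem:jump}
Let $U$ be a staircase for $(\z,B,\lambda,\eta)$. The following hold almost everywhere on $\Sigma_G$.
\begin{enumerate}[(1.)]
\item Where $U^+>U^-$, one has $\zeta_\z\ge\widehat U$. Where $U^+<U^-$, one has $\zeta_\z\le-\widehat U$.
\item If $\y\in X$ and $|\y|\le|U|+\eta$ a.e.\ in $\Omega$, then $|\zeta_\y|\le\widehat U+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1.) Consider a part of $\Sigma_G$ on which $U^+>U^-$ are constant. Then $t:=\widehat U$ equals $U^+$ or $-U^-$. Accordingly, let $E$ be $\{U\ge t\}$ or $\{U>-t\}$. This is a $t$-cut, and $\Db\chi_E=\Db\chi_G$ on the part considered. Lemma~\ref{lem:loc}(1.) gives $\zeta_\z\ge t$ there. The other assertion follows by passing to the complement of $G$.

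(2.) Partition $\Omega$ into the finitely many sets $F$ on which $(U,\chi_G)$ is constant. Almost every point of $\Sigma_G$ lies on the reduced boundary in $\R^d$ of one of these sets. There $\Db\chi_G=\pm\Db\chi_F$, and the value of $U$ on $F$ is $U^+$ or $U^-$. Now apply both parts of Lemma~\ref{lem:loc}.
\end{proof}

\subsection{Comparison of two fields}

For $\z\in X$ and $x\in\Omega$, let
\[
a_\z(x):=\lim_{\rho\to0}\|\z\|_{L^\infty(B_\rho(x))}.
\]
This function is upper semicontinuous, and $|\z(x)|\le a_\z(x)$ at every Lebesgue point of $\z$.

\begin{proposition}\label{prop:sattight}
Let $\z$ be saturated. Then $|\z|=a_\z$ almost everywhere, and $\z$ is tight in $\{\y\in X:\y\sim\z\}$.
\end{proposition}

\begin{proof}
Let $\y\sim\z$ satisfy $|\y|\le\max\{|\z|,\lambda_0\}$. Let $x$ be a Lebesgue point of $\z$ and $\y$ with $a_\z(x)>\lambda_0$, and fix $\lambda\in(\lambda_0,a_\z(x))$. For small $\rho$, take a staircase $U$ for $(\z,B_\rho(x),\lambda,\eta)$ with $\eta\le\rho^d$. Then $E:=\{U>0\}$ is a $\lambda$-cut dividing $B_\rho(x)$.

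Since $|\y|\le|U|+\eta$, Lemma~\ref{lem:jump} gives $\zeta_\z-\zeta_\y\ge-\eta$ on $\Sigma_E$. By \eqref{eq:zero}, this difference has integral zero. Hence
\begin{equation}\label{eq:close}
|(\z-\y,\Db\chi_E)|(\Ob)\le2\eta\,|\Db\chi_E|(\Ob)\le 2\rho^dK_\z/\lambda .
\end{equation}
Put $\w:=(\z+\y)/2$. Choose $\psi\in C_c^1(B_{3\rho}(x))$ with $0\le\psi\le1$, $\psi=1$ on $B_{2\rho}(x)$ and $|\nabla\psi|\le2/\rho$. By \eqref{eq:green},
\[
\int\psi\,d(\w,D\chi_E)=\w(x)\cdot\int\psi\,dD\chi_E-\int_E\divi\big(\psi(\w-\w(x))\big).
\]
The last integral is $o(\rho^{d-1})$, because $x$ is a Lebesgue point and $\divi\w\in L^d$. Together with \eqref{eq:close}, this yields
\[
(\lambda-|\w(x)|)\int\psi\,d|D\chi_E|\le o(\rho^{d-1}).
\]
By Lemma~\ref{lem:dens}, the integral on the left is at least $c\rho^{d-1}$. Thus $|\w(x)|\ge\lambda$, and so $|\w(x)|\ge a_\z(x)$.

Both $\z(x)$ and $\y(x)$ have length at most $a_\z(x)$. Strict convexity of the Euclidean ball forces $\y(x)=\z(x)$ and $|\z(x)|=a_\z(x)$. This proves tightness. Taking $\y=\z$ and letting $\lambda_0\to0$ proves the first claim.
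\end{proof}

\begin{theorem}\label{thm:unique}
If $\z$ and $\y$ are saturated and $\z\sim\y$, then $\z=\y$.
\end{theorem}

\begin{proof}
It suffices to show that $\|\z\|_{L^\infty(B)}=\|\y\|_{L^\infty(B)}$ for every ball $B$. Indeed, Proposition~\ref{prop:sattight} then gives first $|\z|=|\y|$ and then $\z=\y$. Suppose therefore that, for some ball $B$ and rational numbers $0<\mu<\lambda$,
\[
\|\y\|_{L^\infty(B)}\le\mu<\lambda<\|\z\|_{L^\infty(B)} .
\]
Let $\eta>0$ be such that $\lambda/\eta$ and $\mu/\eta$ are integers. Let $U$ be a staircase for $(\z,B,\lambda,\eta)$ and $V$ a staircase for $(\y,B,\mu,\eta)$. Define
\[
G_j:=\{U-V\ge j\eta\},\qquad 1\le j\le J:=(\lambda-\mu)/\eta .
\]

\emph{Step 1: the loss on the whole interface.} We claim that
\begin{equation}\label{eq:kato}
(\z-\y,\Db\chi_{G_j})\ge-(j+1)\eta\,|\Db\chi_{G_j}|\qquad\text{on }\Ob .
\end{equation}
Write $t=j\eta$. Almost everywhere on $\Sigma_{G_j}$ we have
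\[
U^+-V^+\ge t>U^--V^- .
\]
We apply Lemma~\ref{lem:jump} to both staircases, in three cases.
\begin{itemize}
\item If $V^+\ge V^-$, then $U^-<V^-+t\le V^++t\le U^+$. Hence $\widehat V\le\widehat U+t$, $\zeta_\z\ge\widehat U$ and $\zeta_\y\le\widehat V+\eta$.
\item If $U^+\le U^-$, then $V^+\le U^+-t\le U^--t<V^-$. Hence $\widehat U\le\widehat V+t$, $\zeta_\y\le-\widehat V$ and $\zeta_\z\ge-\widehat U-\eta$.
\item Otherwise $U^+>U^-$ and $V^+<V^-$, so that $\zeta_\z\ge0\ge\zeta_\y$.
\end{itemize}
In each case $\zeta_\z-\zeta_\y\ge-t-\eta$, which is \eqref{eq:kato}.

\emph{Step 2: the gain in $B$.} In $B$ we have $|U|\ge\lambda$ and $|V|=\mu$. So every $G_j$ with $1\le j\le J$ coincides in $B$ with the $\lambda$-cut $E:=\{U>0\}$ of $\z$. Therefore
\begin{equation}\label{eq:gain}
(\z-\y,\Db\chi_{G_j})(B)\ge(\lambda-\mu)|D\chi_E|(B)\ge c_0>0 .
\end{equation}
By Proposition~\ref{prop:stair}(iv) and the relative isoperimetric inequality, $c_0$ can be chosen independent of $\eta$.

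\emph{Step 3: summation.} By \eqref{eq:zero}, the measure $(\z-\y,\Db\chi_{G_j})$ has total mass zero. Using \eqref{eq:gain} in $B$ and \eqref{eq:kato} outside $B$, we get
\[
\frac{c_0}{j+1}\le\eta\,|\Db\chi_{G_j}|(\Ob).
\]
Since $U-V$ takes values in $\eta\mathbb Z$, the coarea formula gives
\[
c_0\sum_{j=1}^J\frac1{j+1}\le|\Db(U-V)|(\Ob)\le|\Db U|(\Ob)+|\Db V|(\Ob).
\]
As $\eta\to0$, the right-hand side stays bounded by Proposition~\ref{prop:stair}(iii), while $J\to\infty$. This is a contradiction.
\end{proof}

\section{Proofs of the main results}

\subsection{Tight fields are saturated}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Section~\ref{sec:DP}, any two elements of $\K$ are equivalent. So Proposition~\ref{prop:sattight} and Theorem~\ref{thm:unique} show that a saturated element of $\K$ is tight and that there is at most one.

Conversely, let $\z$ be tight in $\K$, and let $0<\lambda<\|\z\|_{L^\infty(B)}$. Choose a ball $B_{2\rho}=B_{2\rho}(x)\subset B$ for which $S:=B_\rho\cap\{|\z|>\lambda\}$ has positive volume. We may take it so small that Lemma~\ref{lem:dens} applies with $\lambda/2$ in place of $\lambda$. Fix a Borel representative of $\z$, put $b:=\max\{|\z|,\lambda\}$, and let $0<\eta\le\lambda/2$. Let $W$ be the space of all $v\in W^{1,1}(\Omega)$ with $\A$-measurable trace. We claim that some $v\in W$ satisfies
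\begin{equation}\label{eq:HB}
\int_\Omega\big(b|\nabla v|-\z\cdot\nabla v\big)<\eta\int_S|\nabla v| .
\end{equation}
If not, the Hahn--Banach theorem gives a field $\y$ with $|\y|\le b-\eta\chi_S$ and $\int_\Omega(\z-\y)\cdot\nabla v=0$ for all $v\in W$. By Gagliardo's theorem, $\y\sim\z$. Hence $\y\in\K$; for $\K=\Z_h$ we use $b\le1$ and Proposition~\ref{prop:layers}. Since $|\y|<|\z|$ on $S$, this contradicts tightness.

Extend $v$ to $\Ob$ by its trace, and set $E_t:=\{v>t\}$ and $n:=\nabla v/|\nabla v|$. For almost every $t$ we have $\chi_{E_t}\in\V$, the measure $\Db\chi_{E_t}$ does not charge $\dO$, and
\[
(\z,\Db\chi_{E_t})=\z\cdot n\,|\Db\chi_{E_t}| .
\]
To check the last identity, test both sides with $\psi\in C^1(\R^d)$ and integrate over $t$ in a bounded interval $I$. By \eqref{eq:green} and the coarea formula, both give $\int_{\{v\in I\}}\psi\,\z\cdot\nabla v$.

By \eqref{eq:HB} and the coarea formula, one such set $E=E_t$ has the following property: the non-negative measure $e:=(b-\z\cdot n)|\Db\chi_E|$ satisfies
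\begin{equation}\label{eq:almost}
\lambda|\Db\chi_E|\le(\z,\Db\chi_E)+e,\qquad e(\Ob)<\eta\,|D\chi_E|(B_\rho).
\end{equation}
In particular, $|D\chi_E|(B_\rho)>0$, and $\frac\lambda2|\Db\chi_E|(O)\le(\z,\Db\chi_E)(O)$ for every Borel set $O\supset B_\rho$. Taking $O=\Ob$ gives $|\Db\chi_E|(\Ob)\le2K_\z/\lambda$, so $e(\Ob)\to0$ as $\eta\to0$. Taking $O=B_r$, Lemma~\ref{lem:dens} bounds $|B\cap E|$ and $|B\setminus E|$ from below, independently of $\eta$. By Lemma~\ref{lem:comp} and \eqref{eq:almost}, a limit of the functions $\chi_E$ belongs to $\CC_\lambda(\z)$ and is not constant on $B$.
\end{proof}

\subsection{The limit $p\to1$}

For rough Dirichlet data we use a Robin-type approximation. Given $h\in L^\infty(\dO)$, consider
\begin{equation}\label{eq:R}
\min_{v\in W^{1,p}(\Omega)}\ \int_\Omega|\nabla v|^p+\int_\dO|h-\Tr v|^p .
\end{equation}
The minimizer $u_p$ and its flux satisfy
\begin{equation}\label{eq:REL}
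\int_\Omega\z_p\cdot\nabla v=\int_\dO g_p\Tr v,\qquad g_p:=|h-\Tr u_p|^{p-2}(h-\Tr u_p),
\end{equation}
for all $v\in W^{1,p}(\Omega)$.

\begin{proposition}\label{prop:limit}
Let $f\in L^d(\Omega)$, $p_n\to1$ and $u_n\in W^{1,p_n}(\Omega)$. Suppose that the fluxes $\z_n$ satisfy $-\divi\z_n=f$ and $\sup_n\|\z_n\|_{p_n'}<\infty$, and that $\z_n\rightharpoonup\z$ in $L^2$. Assume one of the following.
\begin{enumerate}[(a)]
\item $\A$ consists of all measurable subsets of $\dO$.
\item $\A=\sigma(h)$ and $\Tr u_n=h=\Tr H$, where $H\in W^{1,r}(\Omega)$ and $r>1$.
\item $\A=\sigma(h)$, $h\in L^\infty(\dO)$, $f=0$, and $u_n$ solves \eqref{eq:R} for $p=p_n$.
\end{enumerate}
Then $\z$ belongs to $X$ and is saturated, and $\z_n\to\z$ in $L^s$ for all $s<\infty$.
\end{proposition}

\begin{proof}
H\"older's inequality gives $\|\z\|_\infty\le\liminf\|\z_n\|_{p_n'}$, so $\z\in X$. We write $p$ for $p_n$. Fix a ball $B$ and $\lambda>0$. Let $c_n$ be a median of $u_n$ in $B$, let $T$ be the truncation to $[-1,1]$, and set
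\[
\ell_n:=\lambda^{1/(p-1)},\qquad T_n(t):=T\Big(\frac{t-c_n}{\ell_n}\Big),\qquad \phi_n:=T_n(u_n)\quad\text{in }\Omega .
\]
With $F_n:=\{|u_n-c_n|<\ell_n\}$, we have
\begin{equation}\label{eq:key}
\z_n\cdot\nabla\phi_n=\lambda\chi_{F_n}|\z_n/\lambda|^{p'}=\lambda|\nabla\phi_n|^p\ge\lambda|\nabla\phi_n|-\lambda(p-1).
\end{equation}

\emph{Step 1: the interior inequality.} For $0\le\psi\in C_c^1(\Omega)$, the equation gives
\begin{equation}\label{eq:test}
\int_\Omega\psi\,\z_n\cdot\nabla\phi_n=\int_\Omega\phi_n(f\psi-\z_n\cdot\nabla\psi).
\end{equation}
The right-hand side is bounded. By \eqref{eq:key}, a subsequence of $(\phi_n)$ converges in $L^2(\Omega)$ to some $\phi\in BV_{\rm loc}(\Omega)$, and
\[
\lambda\int\psi\,d|D\phi|\le-\int_\Omega\phi\divi(\psi\z).
\]
Taking cut-off functions $\psi\uparrow1$ with $\|\nabla\psi\|_1$ bounded, we see that $\phi\in BV(\Omega)$. In case (a), we put $\phi:=\Tr\phi$ on $\dO$ and conclude that $\phi\in\CC_\lambda(\z)$.

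\emph{Step 2: the boundary.} In cases (b) and (c), put $\phi_n:=T_n(h)$ on $\dO$. By Helly's selection theorem, we may assume that the monotone functions $T_n$ converge pointwise. Then $\phi_n$ converges boundedly a.e.\ on $\dO$ to an $\A$-measurable function, which we take as the boundary value of $\phi$. We show that, for $0\le\psi\in C^1(\R^d)$,
\begin{equation}\label{eq:bdry}
\limsup_{n\to\infty}\lambda\int\psi\,d|\Db\phi_n|\le\int_\dO[\z,\nu]\psi\phi-\int_\Omega\phi\divi(\psi\z).
\end{equation}
By \eqref{eq:green} and Lemma~\ref{lem:comp}, this again implies $\phi\in\CC_\lambda(\z)$.

In case (c), comparison with $v=0$ in \eqref{eq:R} bounds $\|g_p\|_{p'}$. By \eqref{eq:REL}, $g_p\rightharpoonup[\z,\nu]$ in $L^2(\dO)$. Since $T_n$ is non-decreasing and $1/\ell_n$-Lipschitz,
\[
g_p(\phi_n-\Tr\phi_n)\ge\lambda|\phi_n-\Tr\phi_n|^p\ge\lambda|\phi_n-\Tr\phi_n|-\lambda(p-1).
\]
Combining this with \eqref{eq:key}, and using \eqref{eq:REL} with $v=\psi\phi_n$, we obtain
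\[
\lambda\int\psi\,d|\Db\phi_n|\le\int_\dO g_p\psi\phi_n-\int_\Omega\phi_n\z_n\cdot\nabla\psi+O(p-1).
\]
This gives \eqref{eq:bdry}.

In case (b), the functional $L_n(v):=\int_\Omega(\z_n\cdot\nabla v-fv)$ on $W^{1,p}(\Omega)$ depends only on $\Tr v$. For $\psi\in C^1(\R^d)$, identity \eqref{eq:test} holds with the additional term $L_n(\psi\phi_n)$ on the right. Since $\phi_n=\Tr\phi_n$ on $\dO$, it suffices to prove that
\begin{equation}\label{eq:Ln}
L_n(\psi\phi_n)\to\int_\dO[\z,\nu]\psi\phi .
\end{equation}
Let $\Omega_\delta:=\{x\in\Omega:\operatorname{dist}(x,\dO)<\delta\}$. For small $\delta$, one has $|\Omega_\delta|\le C\delta$, and integration along segments in Lipschitz charts gives
\begin{equation}\label{eq:collar}
\frac1\delta\int_{\Omega_\delta}|v|\le C\int_\dO|\Tr v|+C\int_{\Omega_{C\delta}}|\nabla v| .
\end{equation}
Fix $\kappa\in(0,1)$ with $\kappa^{1-1/r}<\lambda$, and put $\delta_n:=\kappa^{p'}$. Given $\xi\in C^1(\R^d)$, the functions $v_n:=\psi T_n(H)-\xi$ are uniformly bounded. Since $\ell_n=\lambda^{p'/p}$, our choice of $\kappa$ yields
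\[
\|\nabla v_n\|_{L^p(\Omega_{C\delta_n})}\le C_\xi\,(1+\ell_n^{-1})\,\delta_n^{1/p-1/r}\to0 .
\]
The function $(1-\operatorname{dist}(\cdot,\dO)/\delta_n)^+v_n$ has the same trace as $\psi\phi_n-\xi$. Inserting it in $L_n$ and using $\delta_n^{-1/p'}=1/\kappa$, we get
\[
|L_n(\psi\phi_n-\xi)|\le o(1)+\frac C{\delta_n}\|v_n\|_{L^p(\Omega_{\delta_n})}
\le o(1)+\frac C\kappa\|v_n\|_\infty^{1/p'}\Big(\frac1{\delta_n}\int_{\Omega_{\delta_n}}|v_n|\Big)^{1/p}.
\]
By \eqref{eq:collar}, the upper limit is at most $C\kappa^{-1}\|\psi\phi-\xi\|_{L^1(\dO)}$, with $C$ independent of $\xi$. Also $L_n(\xi)\to\int_\dO[\z,\nu]\xi$. Letting $\xi\to\psi\phi$ in $L^1(\dO)$ proves \eqref{eq:Ln}.

\emph{Step 3: saturation.} Suppose that $\phi$ is constant on $B$. Since $c_n$ is a median, the constant is zero, and so $|B\setminus F_n|\le\int_B|\phi_n|\to0$. By \eqref{eq:key} and \eqref{eq:test}, the integrals $\int_{B\cap F_n}|\z_n/\lambda|^{p'}$ are bounded. As $p'\to\infty$, it follows that along our subsequence
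\begin{equation}\label{eq:meas}
(|\z_n|-\lambda)^+\to0\qquad\text{in measure on }B .
\end{equation}
The fluxes are bounded in $L^2$, so this implies $\|\z\|_{L^\infty(B)}\le\lambda$. Thus $\phi$ is not constant on $B$ when $\lambda<\|\z\|_{L^\infty(B)}$, and $\z$ is saturated.

\emph{Step 4: strong convergence.} If $\lambda>\|\z\|_{L^\infty(B)}$, then $\phi\in\CC_\lambda(\z)$ must be constant on $B$. The argument applies to any subsequence, so \eqref{eq:meas} holds for the whole sequence. The open set $\{a_\z<\lambda\}$ is a countable union of such balls. Letting $\lambda$ run through an arbitrarily fine finite grid, we deduce that $(|\z_n|-a_\z)^+\to0$ in measure on $\Omega$. The fluxes are eventually bounded in each $L^s$, $s<\infty$. Hence, by Proposition~\ref{prop:sattight},
\[
\limsup\|\z_n\|_2\le\|a_\z\|_2=\|\z\|_2 .
\]
So $\z_n\to\z$ in $L^2$, and by interpolation in every $L^s$.
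\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
(1.) Uniqueness follows from Theorem~\ref{thm:char}. For existence, Proposition~\ref{prop:layers} allows us to replace $h$ by $\arctan h$, so we may assume that $h$ is bounded. Let $u_p$ solve \eqref{eq:R}. The minimal values are bounded, so $\limsup\|\z_p\|_{p'}\le1$, and along a sequence $\z_p\rightharpoonup\z\in X_1$. By \eqref{eq:REL} and \eqref{eq:phi},
\[
\int_\dO g_ph=\int_\Omega|\nabla u_p|^p+\int_\dO|h-\Tr u_p|^p\ge\varphi(h)-O(p-1).
\]
Hence $\z\in\Z_h$. By Proposition~\ref{prop:limit}(c), $\z$ is saturated, and so it is tight.

(2.) Let $H\in W^{1,r}(\Omega)$ have trace $h$, and let $u_p$ solve \eqref{eq:D}. Since $\int_\Omega|\z_p|^{p'}\le\int_\Omega|\nabla H|^p$, we again have $\limsup\|\z_p\|_{p'}\le1$. Moreover,
\begin{equation}\label{eq:energy}
\int_\Omega\z_p\cdot\nabla H=\int_\Omega|\nabla u_p|^p\ge\int_\Omega|\nabla u_p|-(p-1)|\Omega|\ge\varphi(h)-(p-1)|\Omega| .
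\end{equation}
So every weak limit point of $(\z_p)$ belongs to $\Z_h$. By Proposition~\ref{prop:limit}(b), it is saturated and is a strong limit point. By Theorem~\ref{thm:char}, it equals $\z_h^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2} and Corollary~\ref{cor:stab}]
Test \eqref{eq:N} or \eqref{eq:P} with $u_p$, normalized in the first case to have mean zero. The Sobolev, Poincar\'e and trace inequalities in $W^{1,1}$ give $\|\nabla u_p\|_p^p\le C\|\nabla u_p\|_1$, where $C$ depends only on $\Omega$, $\|f\|_d$ and $\|g\|_\infty$. Thus $\|\z_p\|_{p'}\le C|\Omega|^{1/p'}$. Every weak limit point belongs to $\mathcal N_{f,g}$ or $\mathcal P_f$, respectively. The theorem now follows from Theorem~\ref{thm:char} and Proposition~\ref{prop:limit}, used in case (a) for \eqref{eq:N} and in case (b) with $H=0$ for \eqref{eq:P}.

Denote the flux of \eqref{eq:N} by $\z_{p,g}$. The same argument shows that
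\begin{equation}\label{eq:joint}
\z_{p_n,g_n}\to\z^*_{f,g}\ \text{ in }L^s\qquad\text{whenever }p_n\to1\text{ and }g_n\overset{*}{\rightharpoonup}g .
\end{equation}
Choosing $p_n$ so that $\|\z_{p_n,g_n}-\z^*_{f,g_n}\|_s\le1/n$ proves (1.) of the corollary. Statement (2.) follows from (1.), \eqref{eq:joint} and weak$^*$ compactness. Finally, a saturated field remains saturated when $\A$ is enlarged. Hence $\z_h^*=\z^*_{0,\Lambda^*h}$, and the compactness in (3.) follows from (1.).
\end{proof}

\subsection{Non-convergence of the solutions}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $\mathbb D$ be the unit disc, and let $h_0:=\chi_{\{|x_1|>|x_2|\}}$ on $\partial\mathbb D$. The reflection $R(x_1,x_2):=(x_2,x_1)$ satisfies $h_0\circ R=1-h_0$. Put $\rho:=1/20$, $a_1:=(1/4,0)$ and $a_0:=Ra_1$.

For $0<L<\rho$, let $\mathcal M_L$ be the set of pairs $(K_0,K_1)$ of compact convex sets of perimeter $L$ with $a_i\in\operatorname{int}K_i$. In the Hausdorff metric, $\mathcal M_L$ is locally compact, hence a Baire space. To each pair we associate $\Omega:=\mathbb D\setminus(K_0\cup K_1)$ and the datum
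\[
h:=h_0\ \text{ on }\partial\mathbb D,\qquad h:=i\ \text{ on }\partial K_i .
\]
Then $h\in W^{1-1/r,r}(\dO)$ for $1<r<2$, and $0\le u_p\le1$.

\emph{Step 1: the limits are constant around the holes.} Let $O:=B_{1/2}(0)\setminus\bigcup_i\overline B_\rho(a_i)$. We claim that, if $L$ is small, every minimizer $u$ of $\Phi_h$ with $0\le u\le1$ is constant on $O$.

With boundary values $h$, such a function belongs to $\CC_1(\z_h^*)$. If it is not constant on $O$, then some set $E=\{u>t\}$ with $0<t<1$ is a $1$-cut with $|D\chi_E|(O)>0$. It satisfies $\Phi_h(\chi_E)=\varphi(h)\le2\sqrt2+L$. Regarded as a subset of $\mathbb D$, it therefore satisfies $\Phi_{h_0}(\chi_E)\le2\sqrt2+3L$.

Suppose that this happens along a sequence $L\to0$. A limit of these sets then minimizes $\Phi_{h_0}$ in $\mathbb D$, the minimum being $2\sqrt2$. By Lemma~\ref{lem:dens}, the limit has positive perimeter in $B_{1/2+\rho}(0)$. But the minimizing sets in $\mathbb D$ are bounded by two opposite sides of the square spanned by the jumps of $h_0$, and these sides have distance $1/\sqrt2$ from the origin. This proves the claim, and we fix such an $L$.

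By \eqref{eq:energy} and Theorem~\ref{thm:main1}, $\int_\Omega|\nabla u_p|\to\varphi(h)$. By Lemma~\ref{lem:comp}, every limit point $u$ of $(u_p)$ minimizes $\Phi_h$, and $|\Db u_p|\to|\Db u|$ weakly$^*$ along the corresponding sequence. Thus $\nabla u_p\to0$ in $L^1_{\rm loc}(O)$. The Poincar\'e inequality and Fubini's theorem give $c_p\in[0,1]$ and $r_p\in(2\rho,3\rho)$ such that
\begin{equation}\label{eq:circles}
u_p-c_p\to0\qquad\text{uniformly on }\partial B_{r_p}(a_0)\cup\partial B_{r_p}(a_1).
\end{equation}

\emph{Step 2: choice of the holes.} Put $\eps:=p-1$ and $\omega:=\eps\log(1/\eps)$. Let $\capa_p(K_i,r)$ be the minimum of $\int|\nabla v|^p$ over all $v\in W^{1,p}_0(B_r(a_i))$ with $v=1$ on $K_i$. For $r\in\{2\rho,3\rho\}$ and fixed $p$, this is a continuous function on $\mathcal M_L$.

If $K_i$ is smooth with curvature at least $\kappa>0$, H\"older's inequality along the outer normal rays gives
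\[
\capa_p(K_i,r)\ge L\Big(\int_0^\infty(1+\kappa t)^{-1/\eps}dt\Big)^{-\eps}=L(1+\omega)+O(\eps).
\]
If $K_i$ is a polygon, take $v=(1-t/(\sqrt\eps\,\tau))^+$ on the half-strip over each side, and $v=0$ elsewhere outside $K_i$. Here $t$ is the distance to the side, and $\tau$ is the distance from the foot point to the nearer endpoint of the side. This gives
\[
\capa_p(K_i,r)\le(1+\eps)^{p/2}\int_{\partial K_i}(\sqrt\eps\,\tau)^{-\eps}=L(1+\tfrac12\omega)+O(\eps).
\]
Both kinds of convex sets are dense among those of perimeter $L$. Hence, for each $i\in\{0,1\}$ and each integer $k\ge1$, the condition
\begin{equation}\label{eq:caps}
\capa_p(K_i,3\rho)>\capa_p(K_{1-i},2\rho)+k\eps\qquad\text{for some }0<\eps<1/k
\end{equation}
defines an open dense subset of $\mathcal M_L$. We fix a pair that satisfies all these conditions.

\emph{Step 3: two different limits.} Let $p=p_k\to1$ satisfy \eqref{eq:caps} with $i=1$. We show that $c_p\to1$. If not, \eqref{eq:circles} gives $b\in(0,1)$ such that, along a subsequence, $w:=(u_p-b)^+/(1-b)$ vanishes on both circles. The function $w$ has trace $h$. Testing \eqref{eq:D} with $w-u_p$ yields
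\[
\int_\Omega|\nabla w|^p=(1-b)^{-\eps}\int_\Omega|\nabla u_p|^p=\int_\Omega|\nabla u_p|^p+O(\eps).
\]
The energy of $w$ in $\Omega\cap B_{r_p}(a_1)$ is at least $\capa_p(K_1,3\rho)$.

Define $\tilde w:=1-w\circ R$ outside the two discs $B_{r_p}(a_i)$. Put $\tilde w:=1$ in $B_{r_p}(a_1)$ and $\tilde w:=1-v$ in $B_{r_p}(a_0)$, where $v$ realizes $\capa_p(K_0,2\rho)$. Then $\tilde w\in W^{1,p}(\Omega)$ has trace $h$, and
\[
\int_\Omega|\nabla\tilde w|^p\le\int_\Omega|\nabla u_p|^p+O(\eps)-k\eps .
\]
For large $k$, this contradicts the minimality of $u_p$.

By symmetry, $c_p\to0$ along a sequence satisfying \eqref{eq:caps} with $i=0$. So $u_p$ tends to $1$ in $L^1(O)$ along one sequence and to $0$ along another.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

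\bibitem{ACMM} F.~Andreu, V.~Caselles, J.~M.~Maz\'on and S.~Moll, \emph{A diffusion equation in transparent media}, J. Evol. Equ. \textbf{7} (2007), 113--143.

\bibitem{An} G.~Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. (4) \textbf{135} (1983), 293--318.

\bibitem{Ba} A.~Backus, \emph{An $\infty$-Laplacian for differential forms, and calibrated laminations}, arXiv:2404.02215.

\bibitem{BDM} T.~Bhattacharya, E.~DiBenedetto and J.~Manfredi, \emph{Limits as $p\to\infty$ of $\Delta_pu_p=f$ and related extremal problems}, Rend. Sem. Mat. Univ. Politec. Torino, special issue (1989), 15--68.

\bibitem{CC} J.~Carrillo and M.~Chipot, \emph{On some nonlinear elliptic equations involving derivatives of the nonlinearity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{100} (1985), 281--294.

\bibitem{CP} G.~E.~Comi and K.~R.~Payne, \emph{On locally essentially bounded divergence measure fields and sets of locally finite perimeter}, Adv. Calc. Var. \textbf{13} (2020), 179--217.

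\bibitem{DU} G.~Daskalopoulos and K.~Uhlenbeck, \emph{Transverse measures and best Lipschitz and least gradient maps}, J. Differential Geom. \textbf{127} (2024).

\bibitem{De} J.~Descloux, \emph{Approximations in $L^p$ and Chebyshev approximations}, J. Soc. Indust. Appl. Math. \textbf{11} (1963), 1017--1026.

\bibitem{GMPR} J.~Garc\'ia-Azorero, J.~J.~Manfredi, I.~Peral and J.~D.~Rossi, \emph{The Neumann problem for the $\infty$-Laplacian and the Monge--Kantorovich mass transfer problem}, Nonlinear Anal. \textbf{66} (2007), 349--366.

\bibitem{Ha} D.~Hauer, \emph{The $p$-Dirichlet-to-Neumann operator with applications to elliptic and parabolic problems}, J. Differential Equations \textbf{259} (2015), 3615--3655.

\bibitem{HM} D.~Hauer and J.~M.~Maz\'on, \emph{The Dirichlet-to-Neumann operator associated with the $1$-Laplacian and evolution problems}, arXiv:1910.12219.

\bibitem{Je} R.~Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. \textbf{123} (1993), 51--74.

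\bibitem{Ju} P.~Juutinen, \emph{$p$-harmonic approximation of functions of least gradient}, Indiana Univ. Math. J. \textbf{54} (2005), 1015--1030.

\bibitem{Ka} B.~Kawohl, \emph{On a family of torsional creep problems}, J. Reine Angew. Math. \textbf{410} (1990), 1--22.

\bibitem{MRS} J.~M.~Maz\'on, J.~D.~Rossi and S.~Segura de Le\'on, \emph{Functions of least gradient and $1$-harmonic functions}, Indiana Univ. Math. J. \textbf{63} (2014), 1067--1084.

\bibitem{MRST} A.~Mercaldo, J.~D.~Rossi, S.~Segura de Le\'on and C.~Trombetti, \emph{Behaviour of $p$-Laplacian problems with Neumann boundary conditions when $p$ goes to $1$}, Commun. Pure Appl. Anal. \textbf{12} (2013), 253--267.

\bibitem{MST} A.~Mercaldo, S.~Segura de Le\'on and C.~Trombetti, \emph{On the behaviour of the solutions to $p$-Laplacian equations as $p$ goes to $1$}, Publ. Mat. \textbf{52} (2008), 377--411.

\bibitem{Mo} R.~Moser, \emph{The inverse mean curvature flow and $p$-harmonic functions}, J. Eur. Math. Soc. \textbf{9} (2007), 77--83.

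\bibitem{SS} S.~Sheffield and C.~K.~Smart, \emph{Vector-valued optimal Lipschitz extensions}, Comm. Pure Appl. Math. \textbf{65} (2012), 128--154.

\bibitem{St} G.~Strang, \emph{Maximal flow through a domain}, Math. Programming \textbf{26} (1983), 123--143.

\bibitem{Xu} K.~Xu, \emph{Infinity-harmonic functions and inverse mean curvature flow clusters}, arXiv:2607.06698.

\end{thebibliography}

\end{document}
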